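\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1.2in]{geometry}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{1}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Exact conditions for admissibility of p-merging functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vovk, Wang and Wang proved that admissible homogeneous rules for merging arbitrarily dependent p-values are induced by calibrators, and that strictly convex or strictly concave calibrators induce admissible rules under conditions on their end values. We replace this sufficient condition by a necessary and sufficient one, which needs neither strictness nor symmetry. Merely deleting the word ``strictly'' gives a false statement: for each number $K\ge3$ of p-values, exactly two convex calibrators are counterexamples. For large $K$ we remove convexity altogether, whereas the general problem of deciding admissibility is NP-hard. We also characterize admissibility without homogeneity, and show that the arithmetic, geometric and harmonic merging functions each have exactly one admissible improvement.
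\end{abstract}

\section{Introduction}

When several p-values for one hypothesis are computed from the same data, their joint distribution is rarely known, and they should be merged by a rule that is valid for every joint distribution. Such rules, called p-merging functions, include the Bonferroni correction, the rules of \citet{Ruger} and \citet{Hommel} based on order statistics, and the scaled means of \citet{VW}. A rule is admissible if no other valid rule always returns a p-value at least as small.

The closest earlier work is \citet{VWW}, cited below as VWW. Their Theorem 5.1 says that an admissible homogeneous rule is induced by a weighted average of calibrators. Their Theorem 6.2 is a partial converse for symmetric rules: an admissible calibrator $f$ induces an admissible rule if it is strictly convex or strictly concave, $f(1)=0$, and $f(0+)\in(K/(K-1),K]$. They ask whether strictness and homogeneity can be relaxed, whether their improvement $F^*_{1,K}$ of the arithmetic mean is admissible, and whether the harmonic rule has admissible improvements other than theirs. The theory is surveyed by \citet{RW}. Later improvements use randomization or exchangeability \citep{XR,GWR}, and \citet{CW} study the underlying worst-case probability as a capacity. I know of no answer to these questions in the literature.

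The results of this paper are as follows. First, Theorem \ref{th:main}, the main result, determines all admissible rules induced by convex calibrators or by concave calibrators, with arbitrary weights and with different calibrators for different p-values. In particular, $F^*_{1,K}$ is admissible for all $K\ge3$. Second, for any calibrator whose derivative does not vanish almost everywhere, admissibility for large $K$ is equivalent to $f(0+)<\infty$ and $f(1)=0$ (Theorem \ref{th:large}). The proof also answers Open Problem 7 of \citet{W15} on complete mixability. Third, no efficiently checkable criterion covers all weighted calibrators unless $\mathrm P=\mathrm{NP}$ (Proposition \ref{pr:hard}). Fourth, the representation of VWW fails without homogeneity, even level by level, and Theorem \ref{th:rep} gives the statement that replaces it. Fifth, each improved mean of VWW is the smallest rule dominating the original mean (Theorem \ref{th:M}).

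VWW prove their Theorem 6.2 by removing a little mass from a monotone density, and strictness is what keeps the density monotone. Our proofs show instead that the dual problem has only affine solutions, which requires no perturbation of densities. What remains open is listed in Section \ref{sec:end}.

\section{P-merging functions, covers and rigidity}\label{sec:basic}

Let $K\ge2$, let $U$ be uniform on $(0,1)$, and let $\Delta_K$ be the standard simplex. We write $|\bx|$ for the sum of the coordinates of $\bx$, and $\oplus g(\bx):=\sum_k g_k(x_k)$. A \emph{p-variable} is a positive random variable $P$ with $\Pr(P\le\epsilon)\le\epsilon$ for all $\epsilon\in(0,1)$. A \emph{p-merging function} is an increasing Borel function $F:(0,\infty)^K\to[0,1]$ such that $\Pr(F(\mathbf P)\le\epsilon)\le\epsilon$ for all $\epsilon\in(0,1)$ and all vectors $\mathbf P$ of p-variables. (Excluding zero inputs and outputs above $1$ loses nothing; see VWW, Proposition 2.2.) Its \emph{rejection regions} are $R_\epsilon(F):=\{F\le\epsilon\}$. We say that $G$ \emph{dominates} $F$ if $G\le F$, and that $F$ is \emph{admissible} if no other p-merging function dominates it.

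A \emph{score} is a tuple $g=(g_1,\dots,g_K)$ of decreasing left-continuous functions from $(0,\infty)$ to $[0,\infty)$. Its \emph{cost} and its \emph{region} are
\[
\|g\|:=\sum_{k=1}^K\int_0^\infty g_k(x)\d x,\qquad A_g:=\{\bp:\oplus g(\bp)\ge1\}.
\]
The region is a closed lower set, and it does not change if each $g_k$ is replaced by $g_k\wedge1$. We call $g$ a \emph{cover} of a set $A$ if $A\subseteq A_g$. By Markov's inequality, $\Pr(\mathbf P\in A_g)\le\|g\|$ for all vectors of p-variables. Hence a score $h$ of cost at most $1$ \emph{induces} a p-merging function $F_h$ through $R_\epsilon(F_h)=\epsilon A_h$, $\epsilon\in(0,1)$.

In this paper a \emph{calibrator} is a decreasing left-continuous $f:(0,\infty)\to[0,\infty)$ that vanishes on $(1,\infty)$ and integrates to $1$; these are the admissible calibrators of VWW. A \emph{weighted calibrator} is a score $h$ with $h_k=\lambda_kf_k$ for some calibrators $f_k$ and some $\lambda\in\Delta_K$. We write $F_{f,K}$ for the function induced by $(f/K,\dots,f/K)$. Theorem 5.1 of VWW states that every admissible homogeneous p-merging function is induced by a weighted calibrator.

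The next lemma restates the duality results of VWW (Propositions 4.1 and 6.1). The lemmas of this section are proved in Appendix \ref{app:basic}.

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(a)]
\item For every p-merging function $F$ and $\epsilon\in(0,1)$, the set $R_\epsilon(F)$ has a cover of cost at most $\epsilon$.
\item Let $h$ be a weighted calibrator. Then $F_h$ is admissible if and only if $A_g=A_h$ for every cover $g$ of $A_h$ with $\|g\|\le1$. It is inadmissible if $A_h$ has a cover of cost less than $1$.
\end{enumerate}
\end{lemma}

Let $X_1,\dots,X_n$ be bounded random variables with values in Borel sets $D_1,\dots,D_n$, and let $s:=\sum_k\E X_k$. They are \emph{jointly mixable} if they can be coupled to have the constant sum $s$. We use the following result of \citet[Theorem 3.2]{WW16}: if the $X_k$ have densities on their supports $[\alpha_k,\beta_k]$ that are all decreasing or all increasing, then they are jointly mixable if and only if
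\begin{equation}\label{eq:WW}
\sum_k\alpha_k+\max_k(\beta_k-\alpha_k)\le s\le\sum_k\beta_k-\max_k(\beta_k-\alpha_k).
\end{equation}
A \emph{potential} is a tuple of bounded Borel functions $\psi_k:D_k\to\R$ such that
\[
\oplus\psi(\bx)\ge0\ \text{ for all }\bx\in\prod_kD_k\text{ with }|\bx|=s,\qquad\sum_k\E\psi_k(X_k)\le0.
\]
We call $(X_1,\dots,X_n)$ \emph{rigid} if every potential satisfies $\psi_k(X_k)=cX_k+d_k$ a.s.\ for some constants with $cs+\sum_kd_k=0$. A bounded weighted calibrator $h$ is called rigid if this holds for $X_k=h_k(U)$ and $D_k=h_k((0,1))$.

\begin{lemma}\label{lem:rigid}
Let $h$ be a bounded weighted calibrator with $h_k(1)=0$ for all $k$, and let $a_k:=h_k(0+)$.
\begin{enumerate}[(a)]
\item Suppose that $h$ is rigid, and that for each $j$ there is $\bp$ with $p_j>1$ and $\oplus h(\bp)=1$. Then $F_h$ is admissible.
\item Suppose that the $h_k$ are continuous. Let $\psi_k:[0,a_k]\to\R$ be Lipschitz functions with $\sum_k\E\psi_k(h_k(U))\le0$, such that $\oplus\psi$ is nonnegative and not identically zero on $\{\bx\in\prod_k[0,a_k]:|\bx|=1\}$. Then $F_h$ is inadmissible.
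\end{enumerate}
\end{lemma}

\section{Rejection regions without homogeneity}\label{sec:rep}

A \emph{family of covers} of a p-merging function $F$ is a family $(g^\epsilon)_{\epsilon\in(0,1)}$ in which $g^\epsilon$ is a cover of $R_\epsilon(F)$ of cost at most $\epsilon$. Such families exist by Lemma \ref{lem:cover}(a).

\begin{theorem}\label{th:rep}
A p-merging function $F$ is admissible if and only if every family of covers of $F$ satisfies, with $\sup\varnothing:=0$,
\begin{equation}\label{eq:rep}
F(\bp)=\sup\{\epsilon\in(0,1):\oplus g^\epsilon(\bp)<1\}\quad\text{for all }\bp.
\end{equation}
\end{theorem}

\begin{proof}
Let $G(\bp)$ be the right-hand side of \eqref{eq:rep}. The set $R_\epsilon(G)=\bigcap_{\delta>\epsilon}A_{g^\delta}$ is a closed lower set, and a vector of p-variables falls in it with probability at most $\delta$ for each $\delta>\epsilon$. So $G$ is a p-merging function. As $G\le F$, admissibility gives $G=F$. Conversely, suppose that $F'$ dominates $F$. A family of covers of $F'$ is also one of $F$, and the function $G$ built from it satisfies $G\le F'\le F$. Now \eqref{eq:rep} gives $F'=F$.
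\end{proof}

For homogeneous admissible functions, each $R_\epsilon(F)$ is itself the region of a cover of cost $\epsilon$. This is false in general.

\begin{example}\label{ex:nonhom}
Let $K=3$, let $p_{(1)}\le p_{(2)}\le p_{(3)}$ be the ordered p-values, and set
\[
F(\bp):=\begin{cases}3p_{(1)}\wedge\frac12&\text{if }p_{(2)}\le\frac13,\\ \frac32p_{(2)}\wedge1&\text{otherwise.}\end{cases}
\]
For $\epsilon<1/2$ we have $R_\epsilon(F)=\{p_{(1)}\le\epsilon/3,\ p_{(2)}\le1/3\}$, which is covered by $g_k=\id_{(0,\epsilon/3]}$. For $\epsilon\ge1/2$ we have $R_\epsilon(F)=\{p_{(2)}\le2\epsilon/3\}$, which is covered by $g_k=\frac12\id_{(0,2\epsilon/3]}$. These covers cost $\epsilon$, so $F$ is a p-merging function, and they satisfy \eqref{eq:rep}.

There are no other covers of cost at most $\epsilon$. For $\epsilon<1/2$, letting one p-value tend to infinity gives $g_i(\epsilon/3)+g_j(1/3)\ge1$ for $i\ne j$. Hence
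\[
\|g\|\ge\frac\epsilon3\sum_kg_k(\epsilon/3)+\frac{1-\epsilon}3\sum_kg_k(1/3)\ge\epsilon+\frac{1-2\epsilon}3\sum_kg_k(1/3),
\]
which forces $g_k(1/3)=0$ and then $g_k=\id_{(0,\epsilon/3]}$. For $\epsilon\ge1/2$, uniqueness follows in the same way from $g_i(2\epsilon/3)+g_j(2\epsilon/3)\ge1$. Thus $F$ is admissible. However, for $\epsilon<1/2$ the point $(\epsilon/3,1,1)$ belongs to the region of the unique cover and not to $R_\epsilon(F)$.
\end{example}

In this example $R_\epsilon(F)$, $\epsilon<1/2$, is not of the form $\{\sum_k\lambda_kf_k(p_k)\ge1/\epsilon\}$, even if the weights and calibrators may depend on $\epsilon$. The proposition in Section A.5 of the supplement of VWW, which asserts this form for all admissible functions, therefore needs an extra hypothesis such as homogeneity.

\section{Conditions for admissibility: convex and concave calibrators}\label{sec:main}

Call a weighted calibrator $h$ \emph{exceptional} if it has one of the following two forms on $(0,1]$.
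\begin{enumerate}[(I)]
\item $h_k(x)=(1-x/q_k)_+$, where $q_k\in[0,1]$ and $\sum_kq_k=2$. Here $h_k=0$ if $q_k=0$.
\item The graph of $h_k$ is the polygonal line through $(0,1)$, $(w_k,z_k)$ and $(1,0)$, where $\mathbf w,\bz\in\Delta_K$, $w_k+z_k\le1$ and $z_k<1$. Here $h_k(x)=z_k(1-x)$ if $w_k=0$.
\end{enumerate}
Write $a_k:=h_k(0+)$. If the components of $h$ are concave on $(0,1]$ and vanish at $1$, we define the \emph{reflection} of $h$ by
\[
\hat h_k(x):=\frac{a_k-h_k(1-x)}{|\mathbf a|-1},\qquad x\in(0,1),
\]
and $\hat h_k:=0$ on $[1,\infty)$. It is a weighted calibrator with convex components. The \emph{projections} $\bp\mapsto p_j\wedge1$ are admissible by Lemma \ref{lem:cover}(b), and we set them aside.

\begin{theorem}\label{th:main}
Let $h$ be a weighted calibrator whose components are all convex on $(0,1]$ or all concave on $(0,1]$, and suppose that $F_h$ is not a projection. Then $F_h$ is admissible if and only if the following conditions hold:
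\begin{enumerate}[(i)]
\item $h_k\le1$ and $h_k(1)=0$ for each $k$;
\item for each $j$ there is $t>0$ with $\sum_{k\ne j}h_k(t)\ge1$;
\item $h$ in the convex case, or $\hat h$ in the concave case, is not exceptional.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sym}
Let $K\ge3$ and let $f$ be a calibrator.
\begin{enumerate}[(a)]
\item If $f$ is convex on $(0,1]$, then $F_{f,K}$ is admissible if and only if $f(1)=0$, $f(0+)\le K$, and $f$ is neither of the polygonal lines
\[
f_{\mathrm I}:\ (0,K),\ (2/K,0),\ (1,0);\qquad f_{\mathrm{II}}:\ (0,K),\ (1/K,1),\ (1,0).
\]
\item If $f$ is concave on $(0,1]$, then $F_{f,K}$ is admissible if and only if $f(1)=0$, $f(t)\ge\frac K{K-1}$ for some $t>0$, and $f$ is not the polygonal line through $(0,\frac K{K-1})$, $(1-\frac2K,\frac K{K-1})$ and $(1,0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
An exceptional $h$ with identical components has $q_k=2/K$ or $w_k=z_k=1/K$. In (a), condition (ii) follows from (i), since $f(0+)\ge2>K/(K-1)$. In (b), $f(1)=0$ implies $f\le2$. If the reflection is exceptional, then $f(0+)=K/(K-1)$, and (ii) holds for type (I) but not for type (II).
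\end{proof}

The two convex exceptions satisfy every hypothesis of Theorem 6.2 of VWW except strictness, and their inadmissibility can be seen directly. The inequality $\sum_kf_{\mathrm I}(p_k)\ge K$ requires $p_{(2)}<2/K$, so R\"uger's rule $\frac K2p_{(2)}\wedge1$ strictly dominates the first. The inequality $\sum_kf_{\mathrm{II}}(p_k)\ge K$ requires $p_{(1)}\le1/K$, so the Bonferroni rule strictly dominates the second.

The proof of Theorem \ref{th:main} starts from uniform distributions. The first statement of the next lemma is a case of \eqref{eq:WW}, and the second is proved in Appendix \ref{app:unif}.

\begin{lemma}\label{lem:unif}
Let $X_k$ be uniform on an open interval $D_k$ of length $l_k>0$, $k=1,\dots,n$. If $2\max_kl_k\le\sum_kl_k$, then $(X_1,\dots,X_n)$ is jointly mixable. If the inequality is strict, then it is rigid.
\end{lemma}

\begin{proposition}\label{pr:rigid}
Let $h$ be a weighted calibrator with convex components, $h_k\le1$ and $h_k(1)=0$. If $h$ is not exceptional, then it is rigid.
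\end{proposition}

\begin{proof}
Zero components affect neither property, so assume $a_k>0$ for all $k$. The distribution function of $X_k=h_k(U)$ is concave on $[0,\infty)$. By Khintchine's representation, $X_k$ is distributed as $T_kU$, where $T_k\ge0$ is independent of $U$ and has essential supremum $a_k\le1$. We have $\sum_k\E T_k=2$. The set $D_k$ is $[0,a_k)$ if $\Pr(T_k=0)>0$, and $(0,a_k)$ otherwise. Each of the following conditions makes $h$ exceptional:
\begin{itemize}
\item[(E1)] $T_k\in\{0,1\}$ a.s.\ for all $k$;
\item[(E2)] for some $\bz\in\Delta_K$, $T_k\in\{z_k,1\}$ a.s.\ for all $k$.
\end{itemize}
Indeed, (E1) gives type (I) with $q_k=\Pr(T_k=1)$. Condition (E2) reduces to (E1) if some $z_k=1$, and otherwise gives type (II) with $w_k=(1-z_k)\Pr(T_k=1)$.

If $|\mathbf a|=2$, then $T_k=a_k$ a.s. If moreover some $a_j=1$, then (E2) holds with $z_j=0$ and $z_k=a_k$ for $k\ne j$. Otherwise Lemma \ref{lem:unif} gives rigidity. From now on $|\mathbf a|>2$, so $K\ge3$. Fix a potential $\psi$.

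\emph{Step 1: normalization.}
For $t\in D_k\cup\{a_k\}$ let $m_k(t):=\E\psi_k(tU)$. This function is continuous on $(0,a_k]$. Consider random variables $T'_k$ with values in $D_k\cup\{a_k\}$, independent of $U$. If $\sum_k\E T'_k=2$, then the $T'_kU$ are jointly mixable with sum $1$: apply \eqref{eq:WW} to $(T'_k\vee\delta)U$ and take a weak limit as $\delta\downarrow0$. In that case $\sum_k\E m_k(T'_k)\ge0$, with equality for $T'=T$.

The set of all points $(\sum_k\E T'_k,\sum_k\E m_k(T'_k))$ is convex, and $2$ is interior to its projection on the first axis. So it has a non-vertical supporting line at $(2,0)$: for some $c$, we have $\oplus m(\bt)\ge c(|\bt|-2)/2$ for all $\bt$. Put $d_k:=\inf_t(m_k(t)-ct/2)$. Then
\[
-c\le\sum_kd_k\le\sum_k\E(m_k(T_k)-cT_k/2)=-c.
\]
After replacing $\psi_k(x)$ by $\psi_k(x)-cx-d_k$, we have a potential with $m_k\ge0$ and $m_k(T_k)=0$ a.s. Let $Z_k$ be the zero set of $m_k$ and $Z:=\prod_kZ_k$. Then $T_k\in Z_k$ a.s., and $a_k\in Z_k$ by continuity. It suffices to show $(0,a_k)\subseteq Z_k$ for all $k$. This gives $\psi_k=0$ a.e., and if $X_k$ has an atom at $0$ then also $\psi_k(0)=m_k(0)=0$.

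\emph{Step 2: producing new zeros.}
Let $\bt\in Z$ with $|\bt|=1+e$, $0<e<1$. Choose $l_k$ with $\sum_kl_k=2e$, where $l_k=0$ if $t_k=0$ and $0<l_k\le t_k\wedge e$ otherwise. The uniform distributions on $(t_k-l_k,t_k)$, read as the point mass at $0$ when $t_k=0$, are jointly mixable with sum $1$ by Lemma \ref{lem:unif}. The mean of $\psi_k$ under the $k$th of them is nonpositive, because $m_k(t_k)=0$ and $m_k\ge0$. These means have a nonnegative sum, so they all vanish. In particular, $t_k-l_k\in Z_k$ whenever $t_k>l_k$. Two special cases are:
\begin{itemize}
\item[(A)] If $\bt\in Z$, $t_j=1$ and $\sigma:=\sum_{k\ne j}t_k\in(0,1)$, then $1-\sigma\in Z_j$.
\item[(B)] If $\bt\in Z$ has exactly two positive coordinates $t_i,t_j<1$, and $t_i+t_j>1$, then $1-t_j\in Z_i$.
\end{itemize}
Call $\bt\in Z$ \emph{good} if $1<|\bt|<2$, all its coordinates are less than $1$, and at least three of them are positive. A good $\bt$ with $|\bt|=1+e$ satisfies
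\begin{equation}\label{eq:slack}
\sum_kt_k\wedge e>2e.
\end{equation}
Indeed, the left-hand side is $1+e$ if no coordinate is at least $e$, and $1+2e-t_j$ if only $t_j$ is. If two coordinates are at least $e$, a third positive one gives \eqref{eq:slack}. We claim:
\begin{itemize}
\item[(C)] If $\bt$ is good, $|\bt|=1+e$ and $t_j>0$, then $((t_j-e)_+,t_j]\subseteq Z_j$.
\end{itemize}
By \eqref{eq:slack}, every $l_j$ slightly less than $t_j\wedge e$ is part of a choice of $(l_k)$ as above with $\max_kl_k<e$. Lemma \ref{lem:unif} then shows that $\psi_j$ is a.e.\ affine on $(t_j-l_j,t_j)$, where its mean is zero. As $l_j$ ranges over an interval, this affine function is zero. Letting $l_j\uparrow t_j\wedge e$ proves (C).

\emph{Step 3: one good point suffices.}
Let $\bt$ be good with $|\bt|=1+e$, and let $t_j<a_j$. We show that $Z_j$ contains a right neighbourhood of $t_j$. By (C) we can lower the other positive coordinates, keeping them positive and in their zero sets, until their sum is any prescribed $\sigma\in(\sigma_0,1+e-t_j]$. Here
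\[
0\le\sigma_0:=\sum_{k\ne j}(t_k-e)_+<1-t_j
\]
by \eqref{eq:slack}. If $a_j=1$, then (A) gives $(t_j,1-\sigma_0)\subseteq Z_j$. If $a_j<1$, take $\sigma$ slightly larger than $1-t_j$ and replace $t_j$ by $a_j$. The result is a good point whose sum exceeds $1+a_j-t_j$, so (C) gives $(t_j,a_j)\subseteq Z_j$.

Let $O:=\{\bt\in\prod_k(0,a_k):1<|\bt|<2\}$. Every point of $O\cap Z$ is good. By (C) and the preceding paragraph, $O\cap Z$ is open, and it is nonempty if a good point exists. It is closed in $O$ by continuity. Since $O$ is connected, $O\subseteq Z$. The $k$th projection of $O$ is all of $(0,a_k)$, because $\sum_{i\ne k}a_i>1$. This proves rigidity when a good point exists.

\emph{Step 4: if no point is good, then (E1) or (E2) holds.}
Since $|\mathbf a|>2=\sum_k\E T_k$, some $T_k$ is non-constant, and so some $\bt^*\in Z$ has $|\bt^*|<2$. Put $Y_k:=Z_k\setminus\{1\}$. Suppose first that some $Y_j$ is empty. Then $t^*_j=1$, and (A) shows that the other coordinates of $\bt^*$ are zero. By (A) again, no $Z_k$ meets $(0,1)$, which gives (E1). So assume that $Y:=\prod_kY_k$ is nonempty.

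No $\bz\in Y$ has $1<|\bz|<2$. Such a point, not being good, would have exactly two positive coordinates, say $z_1$ and $z_2$. By (B), $1-z_2\in Z_1$ and $1-z_1\in Z_2$. There is some $y\in Z_3\cap(0,1)$: take $y=a_3$ if $a_3<1$, and otherwise apply (A) to $(1-z_2,1-z_1,1,0,\dots,0)$. Then $(1-z_2,z_2,y,0,\dots,0)$ is good, a contradiction.

Lowering the coordinates of $\bt^*$ that equal $1$ gives a point of $Y$ with sum less than $2$, and hence at most $1$. Changing one coordinate within $Y$ changes the sum by less than $1$. It follows that $|\bz|\le1$ for all $\bz\in Y$. Thus $b_k:=\sup Y_k$ satisfy $|\mathbf b|\le1$. Let $J:=\{j:a_j=1\}$. For $k\notin J$ we have $b_k=a_k>0$, so $|\mathbf a|>2$ implies that $J$ has at least two elements. If $\mathbf b=\mathbf0$, then (E1) holds. Assume $\mathbf b\ne\mathbf0$.

If $j\in J$, $\bz\in Y$ and $\sigma:=\sum_{k\ne j}z_k>0$, then $\sigma+b_j\ge1$, by (A) when $\sigma<1$. Consequently,
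\begin{equation}\label{eq:star}
|\mathbf b|=1\quad\text{and}\quad z_k=b_k\ \text{ for all }k\ne j.
\end{equation}
As $J$ has at least two elements, this applies to some $j$ and $\bz$ with $z_k>0$, $k\ne j$. Then $0<b_k<1$, so $\mathbf b$ has at least two positive coordinates. Now fix any index $i$. There are distinct $j,k\ne i$ with $j\in J$ and $b_k>0$. Indeed, among the indices other than $i$, at least one is in $J$, at least one has a positive coordinate of $\mathbf b$, and each has one of these two properties; and there are at least two such indices. Applying \eqref{eq:star} with $z_k>0$ and $z_i\in Y_i$ arbitrary gives $Y_i=\{b_i\}$. So (E2) holds with $\bz=\mathbf b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Under (i) and (ii), the reflection in the concave case satisfies $\hat h_k\le a_k/(|\mathbf a|-1)\le1$. The maps $x\mapsto(a_k-x)/(|\mathbf a|-1)$ carry $h_k(U)$ to $\hat h_k(1-U)$, carry ranges to ranges, and preserve the hyperplane $|\bx|=1$. Hence they carry potentials of $h$ to potentials of $\hat h$ and back, and the same holds for the functions in Lemma \ref{lem:rigid}(b).

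Suppose that (i)--(iii) hold. Then $h$ is rigid by Proposition \ref{pr:rigid}. By (i), (ii) and continuity, for each $j$ there is $t$ with $\sum_{k\ne j}h_k(t)=1$. Lemma \ref{lem:rigid}(a) shows that $F_h$ is admissible.

Conversely, let $F_h$ be admissible. Then $h_k\le1$, since otherwise $h\wedge1$ would be a cover of cost less than $1$. If (ii) failed for $j$, we would have $A_h\subseteq\{p_j\le1\}$, and $F_h$ would be dominated by a projection and so equal to it. Next suppose $h_j(1)>0$ for some $j$. Then $b:=\sum_kh_k(1)<1$, since $b=1$ would make all components constant on $(0,1]$, contrary to (ii). The score $g_k:=(h_k-h_k(1))_+/(1-b)$ covers $A_h$ and has cost $1$. By (ii) and continuity there is $t\in(0,1]$ with $\sum_{k\ne j}h_k(t)=1-h_j(1)$. The point with $p_j=2$ and $p_k=t$ for $k\ne j$ lies in $A_g\setminus A_h$, a contradiction. Thus (i) and (ii) hold.

At least three components are nonzero. One is excluded by (ii). If there were two, each would equal $1$ near $0$. This is impossible in the convex case and gives $\|h\|>1$ in the concave case.

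It remains to exhibit functions as in Lemma \ref{lem:rigid}(b) for an exceptional $h$ with at least three nonzero components. We ignore the zero components. For type (I), take $\psi_k(x):=x(1-x)(1-2x)$. Its mean is zero, and for $|\bx|=1$ Newton's identity gives $\oplus\psi(\bx)=6\sum_{i<j<k}x_ix_jx_k$. This is nonnegative and not identically zero.

For type (II), take
\[
\psi_k(x):=\frac{(z_k-x)_+^2}{z_k}-\frac{(x-z_k)_+^2}{1-z_k},
\]
omitting the first term if $z_k=0$. Then $\E\psi_k(h_k(U))=(z_k-w_k)/3$, and these means sum to zero. Let $|\bx|=1$ and $\bx\ne\bz$. Put $N:=\{k:x_k<z_k\}$, $\zeta:=\sum_{k\in N}z_k$ and $\delta:=\sum_k(z_k-x_k)_+=\sum_k(x_k-z_k)_+$. The Cauchy--Schwarz inequality and $\zeta\le1-z_j$ for $j\notin N$ give
\[
\sum_{k\in N}\frac{(z_k-x_k)^2}{z_k}\ge\frac{\delta^2}\zeta\ge\sum_{j\notin N}\frac{(x_j-z_j)^2}{1-z_j},
\]
so $\oplus\psi(\bx)\ge0$. Finally, there are $j\ne k$ with $w_j>0$, $z_k>0$ and $z_j+z_k<1$. (Take $j$ with $z_j=0$ if there is one; otherwise at least three coordinates of $\bz$ are positive and any $j$ with $w_j>0$ will do.) Moving a small amount $\delta$ from the $k$th coordinate of $\bz$ to the $j$th gives $\oplus\psi=\delta^2(1/z_k-1/(1-z_j))>0$.
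\end{proof}

\begin{remark}\label{rem:head}
Theorem 6.2 of VWW also allows an initial interval on which a single p-value causes rejection. This extension is available here too. For a score $g\le1$ and $\boldsymbol\eta\ge\mathbf0$ with $|\boldsymbol\eta|<1$, let $g_k^{\boldsymbol\eta}(x):=1$ for $x\le\eta_k$ and $g_k^{\boldsymbol\eta}(x):=g_k((x-\eta_k)/(1-|\boldsymbol\eta|))$ otherwise. Let $h\le1$ be a weighted calibrator. The $k$th component of a finite-cost cover of $A_{h^{\boldsymbol\eta}}$ is at least $1$ on $(0,\eta_k]$, as one sees by letting the other p-values tend to infinity. Therefore, among scores bounded by $1$ and of cost at most $1$, the map $g\mapsto g^{\boldsymbol\eta}$ is a bijection from covers of $A_h$ to covers of $A_{h^{\boldsymbol\eta}}$. By Lemma \ref{lem:cover}(b), $F_{h^{\boldsymbol\eta}}$ is admissible if and only if $F_h$ is. One direction, in the symmetric case, is Lemma A.1 of VWW.
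\end{remark}

\section{Calibrators of arbitrary shape}\label{sec:large}

For large $K$, convexity plays no role.

\begin{theorem}\label{th:large}
Let $f$ be a calibrator and $a:=f(0+)$.
\begin{enumerate}[(a)]
\item Suppose that $f'\ne0$ on a set of positive Lebesgue measure. If $a<\infty$ and $f(1)=0$, then $F_{f,K}$ is admissible for all large $K$. Otherwise it is inadmissible for all large $K$.
\item If $f(1)=0$ and $f$ is Lipschitz with constant $L$, then $F_{f,K}$ is admissible for every $K>3L/a$.
\end{enumerate}
\end{theorem}

The hypothesis on $f'$ cannot be omitted. The calibrator $\sqrt2\,\id_{(0,1/\sqrt2]}$ has the region $\{p_{(k)}\le1/\sqrt2\}$ with $k=\lceil K/\sqrt2\rceil$, and for every $K$ this is strictly contained in R\"uger's region $\{p_{(k)}\le k/K\}$. The constant $3$ in (b) is the one in the mixability theorem of \citet{PWW}. It cannot be lowered below $2$, since $K=2L/a$ for $f_{\mathrm I}$.

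The next lemma is proved in Appendix \ref{app:buffer}.

\begin{lemma}\label{lem:buffer}
Let $\mu$ be a distribution on $[0,a]$ with mean $1$ and a nonzero absolutely continuous part. There are an integer $M$ and a constant $C\ge1$ such that, for each $s\in[-2a,2a]$, some random vector in $\R^M$ has sum $M+s$ and marginal distributions at most $C\mu$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:large}]
Assume for now that $a<\infty$ and $f(1)=0$. Let $\mu$ be the distribution of $f(U)$, and $D:=f((0,1))$. We first show that admissibility follows from two properties.
\begin{itemize}
\item[(P)] If $\psi:D\to\R$ is bounded and Borel, $\int\psi\d\mu\le0$, and $\sum_k\psi(x_k)\ge0$ for all $\bx\in D^K$ with $|\bx|=K$, then $\psi(x)=c(x-1)$ $\mu$-a.e.\ for some $c$.
\item[(Q)] Every Borel set $D_0\subseteq D$ with $\mu(D_0)=1$ contains a point $y$ such that, for all $x\in[0,a]$, the number $K-x-y$ is a sum of $K-2$ elements of $D_0$.
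\end{itemize}
Let $(\psi_k)$ be a potential for $K$ copies of $f(U)$. By (P), the average of the $\psi_k$ equals $c(x-1)$ on a set $D_0$ of full measure. If $\bx\in D_0^K$ and $|\bx|=K$, then the values of $\oplus\psi$ at the permutations of $\bx$ are nonnegative and have average zero, so they all vanish. Take $y$ from (Q), complete $(x,y)$ to such a vector, and exchange $x$ and $y$ in positions $i$ and $j$. This gives $\psi_i(x)-\psi_j(x)=\psi_i(y)-\psi_j(y)$ for all $x\in D_0$. Hence the $\psi_k$ differ from their average by constants on $D_0$, and $(f/K,\dots,f/K)$ is rigid. The other hypothesis of Lemma \ref{lem:rigid}(a) is (Q) with $x=0$.

To prove (P), fix $m\in(0,a)$ and take a supporting line at $m$ of the lower convex envelope of $\psi$. This gives $\psi(x)=\chi(x)+c(x-1)-b$ with $\chi\ge0$, and for each $\delta>0$ a distribution $\nu$ on at most two points of $D$ with mean $m$ and $\int\chi\d\nu<\delta$. The hypotheses on $\psi$ become
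\begin{equation}\label{eq:chi}
0\le\int\chi\d\mu\le b,\qquad\sum_k\chi(x_k)\ge Kb\ \text{ for }\bx\in D^K,\ |\bx|=K.
\end{equation}
It suffices to show $b=0$. Given $n\ge1$, form a random $n$-tuple from the support of $\nu$ by randomly rounding the expected number of copies of one support point to an adjacent integer. (A coupling with sums of bounded spread is also used by \citet{WW15}.) The sum $\Sigma$ of this tuple has mean $nm$ and takes at most two values, at distance at most $a$. The expected total of $\chi$ over the tuple is less than $n\delta$.

(a) There is a Borel set $B$ of positive measure on which $f'$ is bounded and negative. By the change of variables formula, $\mu$ dominates a positive multiple of the Lebesgue measure on $f(B)$, a set of positive measure. So Lemma \ref{lem:buffer} applies. Let $K>MC+2$, $m:=1$ and $n:=K-M$. Given $\Sigma$, complete the $n$-tuple by the vector in the lemma with $s=n-\Sigma$. Taking expectations in \eqref{eq:chi} gives $Kb\le n\delta+MCb$. Letting $\delta\downarrow0$ yields $b=0$, which proves (P).

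For (Q), take any $y\in D_0$. The set $D_0$ has points on both sides of $1$. Starting from $(x,y)$, we can therefore append $K-M-2$ of its points, one at a time, so that the sum stays within $2a$ of the number of terms. Lemma \ref{lem:buffer} supplies the last $M$ terms, which lie in $D_0$ a.s.

We now drop the assumptions on $a$ and $f(1)$. If $a=\infty$, then $(f/K)\wedge1$ gives a cover of cost less than $1$ for every $K$. If $a<\infty$ and $\beta:=f(1)>0$, then $\beta<1$, and the region of the calibrator $\tilde f:=(f-\beta)_+/(1-\beta)$ contains that of $f$. For large $K$, property (Q) for $\tilde f$ gives $\bp$ with $p_1>1$, $p_2,\dots,p_K<1$ and $\sum_k\tilde f(p_k)=K$. Then $\sum_kf(p_k)=K-\beta$, so the inclusion is strict.

(b) Now $(0,a)\subseteq D$, and $\mu$ dominates $1/L$ times the Lebesgue measure on $(0,a)$. Hence $1=\int x\d\mu$ and $a-1=\int(a-x)\d\mu$ are both at least $a^2/(2L)$, and
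\[
3a/2<K<Ka-3a/2.
\]
In particular $K\ge4$. For $y$ close to $a/2$ and all $x\in[0,a]$, we have $0<K-x-y<(K-2)a$. Since $D_0$ contains almost every point of $(0,a)$, (Q) follows.

For (P), take $n:=K-2$ and $m:=(K-a)/n\in(0,a)$. Then $K-\Sigma$ has mean $a$ and takes the values $a-\alpha$ and $a+\beta$, where $\alpha,\beta\ge0$ and $\alpha+\beta\le a$. If it takes the value $s$ with probability at least $1/3$, then \eqref{eq:chi} gives $\chi(x)+\chi(s-x)\ge Kb-3n\delta$ for $x,s-x\in(0,a)$. So the average of $\chi$ over any subinterval of $(0,a)$ centred at $s/2$ is at least $(Kb-3n\delta)/2$.

If $\alpha\wedge\beta\le a/3$, use the value nearer to $a$, which has probability at least $1/2$, with the interval $(0,a-\alpha)$ or $(\beta,a)$. Otherwise both values have probability at least $1/3$, and we use the disjoint intervals $(a-\alpha-\beta,\beta)$ and $(\beta,a)$. In each case the total length is at least $2a/3$. Therefore
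\[
Lb\ge L\int\chi\d\mu\ge\int_0^a\chi(x)\d x\ge\frac a3(Kb-3n\delta).
\]
Since $K>3L/a$ and $\delta$ is arbitrary, $b=0$.
\end{proof}

A distribution is \emph{$K$-completely mixable} if $K$ copies of it are jointly mixable. \citet[Open Problem 7]{W15} asks whether every absolutely continuous distribution on a bounded interval has this property for large $K$. For densities bounded away from zero this was shown by \citet{PWW}.

\begin{corollary}
Every distribution with bounded support and a nonzero absolutely continuous part is $K$-completely mixable for all large $K$.
\end{corollary}

\begin{proof}
After an affine change of variable, the distribution is the law $\mu$ of $f(U)$ for a bounded calibrator with $f(1)=0$. The proof above gives (P) for large $K$. The marginals of the exchangeable distributions on $S:=\{\bx\in[0,a]^K:|\bx|=K\}$ form a weakly compact convex set. If $\mu$ were outside it, separation would give a continuous $\psi$ with $\sum_k\psi(x_k)\ge0$ on $S$ and $\int\psi\d\mu<0$, contradicting (P).
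\end{proof}

One would like a single explicit criterion for all $K$ and all weighted calibrators. The next result, proved in Appendix \ref{app:hard}, rules out an efficient one unless $\mathrm P=\mathrm{NP}$. For joint mixability, hardness was established by \citet{Haus}.

\begin{proposition}\label{pr:hard}
It is NP-hard to decide whether $F_h$ is admissible, given $K$ and a weighted calibrator of the form $h_k=v_k\id_{(0,t_k]}$ with rational $v_k$ and $t_k$.
\end{proposition}

\section{The M-family}\label{sec:M}

Let $K\ge3$ and $r\in(-\infty,K-1)$. Let $F_{r,K}$ be the smallest valid multiple of the power mean with exponent $r$, truncated at $1$. We recall its description from Section 8 of VWW. Put $\varphi(x):=x^r$, $-\log x$ or $-x^r$ according as $r<0$, $r=0$ or $r>0$. There is $c\in[0,1/K)$ such that, with $d:=1-(K-1)c$,
\[
R_\epsilon(F_{r,K})=\epsilon A,\qquad A:=\Bigl\{\bp:\sum_k\varphi(p_k)\ge\theta\Bigr\},\qquad\theta:=\frac K{d-c}\int_c^d\varphi(x)\d x.
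\]
If $r\ge1/(K-1)$, then $c=0$. Otherwise $c>0$ and $\theta=\varphi(c)+(K-1)\varphi(d)$. The improved function $F^*_{r,K}$ has the rejection regions $\epsilon A^*$, where $A^*:=\{\bp:(p_1\wedge d,\dots,p_K\wedge d)\in A\}$. By Theorem 8.2 of VWW and its proof, $F^*_{r,K}$ is induced by a calibrator, dominates $F_{r,K}$, and is admissible if $r\ne1$.

\begin{theorem}\label{th:M}
For $K\ge3$ and $r\in(-\infty,K-1)$, the function $F^*_{r,K}$ is the pointwise minimum of all p-merging functions dominating $F_{r,K}$. In particular, it is the only admissible one among them.
\end{theorem}

\begin{proof}
For $r=1$ the calibrator is $2(1-x)_+$, so $F^*_{1,K}$ is admissible by Corollary \ref{cor:sym}. Thus $F^*_{r,K}$ is admissible for every $r$. Let $G$ dominate $F_{r,K}$, fix $\epsilon\in(0,1)$, and let $g$ be a cover of $\epsilon^{-1}R_\epsilon(G)\supseteq A$ of cost at most $1$. It suffices to show that $g$ covers $A^*$. Then $A_g=A^*$ by Lemma \ref{lem:cover}(b), and so $R_\epsilon(G)\subseteq\epsilon A^*$.

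We claim that each $g_k$ vanishes on $(d,\infty)$. If $V$ is uniform on $(c,d)$, then $\varphi(V)$ has a monotone density, and $K$ copies of it satisfy \eqref{eq:WW} with $s=\theta$. So some vector with marginals uniform on $(c,d)$ lies in $A$ a.s., and
\begin{equation}\label{eq:mid}
\sum_k\int_c^dg_k\ge d-c=1-Kc.
\end{equation}
This proves the claim if $c=0$.

Let $c>0$ and $v(u):=1-(K-1)u$. The function $H(u):=\varphi(u)+(K-1)\varphi(v(u))$ is strictly convex. Both $H(c)$ and the average of $H$ over $(c,1/K)$ equal $\theta$. Hence $H$ is strictly decreasing on $(0,c]$. Let $0<c'\le c$ and $\delta\ge0$ be such that $(u,v(u)+\delta,\dots,v(u)+\delta)\in A$ for all $u\in(0,c']$. We may always take $\delta=0$, and if $c'<c$ we may take a small $\delta>0$. Summing the inequality $\oplus g\ge1$ over the $K$ positions of $u$ and integrating over $u$ gives
\begin{equation}\label{eq:tail}
\sum_k\left(\int_0^{c'}g_k+\int_{v(c')+\delta}^{1+\delta}g_k\right)\ge Kc'.
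\end{equation}
For $c'=c$ and $\delta=0$, the right-hand sides of \eqref{eq:mid} and \eqref{eq:tail} add up to $1\ge\|g\|$. So $g_k=0$ on $(1,\infty)$, and equality holds for almost all $u$ in the inequalities just integrated. Thus \eqref{eq:tail} is an equality for $\delta=0$ and every $c'\le c$. Comparing it with \eqref{eq:tail} for $c'<c$ and a small $\delta>0$ shows that $g_k$ has integral zero over $(v(c'),v(c')+\delta)$. Letting $c'\uparrow c$ proves the claim.

Now let $\bp\in A^*$. The set $J:=\{k:p_k\le d\}$ is nonempty, since $K\varphi(d)<\theta$. Given $\lambda\in(0,1)$, the point with coordinates $\lambda p_k$ for $k\in J$ and $d+\delta$ for $k\notin J$ lies in $A$ for small $\delta>0$. Hence $\sum_{k\in J}g_k(\lambda p_k)\ge1$. Letting $\lambda\uparrow1$ gives $\bp\in A_g$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Admissibility is now characterized exactly for convex and for concave weighted calibrators, and for large $K$ for every calibrator whose derivative does not vanish almost everywhere. Theorems \ref{th:rep}--\ref{th:M} answer the questions of VWW about homogeneity, strict convexity, $F^*_{1,K}$, and the improvements of the harmonic rule.

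Three problems are not solved here. The first is the question of VWW whether their grid harmonic function is inadmissible for every prime $K$; its calibrator is a step function, to which Theorems \ref{th:main} and \ref{th:large} do not apply. The second is the best constant in Theorem \ref{th:large}(b), which lies between $2$ and $3$. The third is the complexity of deciding admissibility of symmetric rules, since Proposition \ref{pr:hard} uses unequal components.

\appendix
\section{Technical details}

\subsection{Proofs of Lemmas \ref{lem:cover} and \ref{lem:rigid}}\label{app:basic}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
(a) Proposition 4.1 of VWW states that a nonnegative function with expectation at most $1$ at every vector of p-variables is bounded above by a weighted average of calibrators. We apply it to the decreasing function $\epsilon^{-1}\id_{R_\epsilon(F)}$. This gives decreasing $g_k\ge0$ with $\sum_k\int_0^1g_k\le\epsilon$ and $\oplus g\ge1$ on $R_\epsilon(F)\cap(0,1]^K$, and we may take them left-continuous. Let $b:=\sum_kg_k(1)\le\epsilon$. Since $R_\epsilon(F)$ is a lower set, the functions $(g_k(x\wedge1)-g_k(1))/(1-b)$ form a cover of it. Their cost is at most $(\epsilon-b)/(1-b)\le\epsilon$.

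(b) If $\|g\|\le1$ and $A_g\supsetneq A_h$, then $F_g$ strictly dominates $F_h$. Conversely, suppose that $G\le F_h$ and $G(\bp)<\epsilon<F_h(\bp)$. Rescaling the cover of $R_\epsilon(G)$ from (a) gives a cover of $A_h\cup\{\bp/\epsilon\}$ of cost at most $1$, and $\bp/\epsilon\notin A_h$. Finally, let $g$ cover $A_h$ with $\|g\|\le\lambda<1$. Then $x\mapsto g(\lambda x)$ has cost at most $1$ and covers $A_h/\lambda$. This set is strictly larger than $A_h$, because $A_h$ contains $(t,\dots,t)$ for small $t$ but not for $t>1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
(a) Let $g$ cover $A_h$ with $\|g\|\le1$. We may assume $g_k\le1$. For $x\in D_k$ put $\phi_k(x):=\inf\{g_k(p):p\in(0,1),\ h_k(p)=x\}$. Then $\phi_k$ is increasing, $\phi_k\circ h_k\le g_k$ on $(0,1)$, and the functions $\phi_k(x)-x$ form a potential. By rigidity, $\phi_k\circ h_k=ch_k+d_k$ a.e.\ on $(0,1)$ for some constants with $c+\sum_kd_k=1$. These functions have total integral $1\ge\|g\|$. Hence $g_k=0$ on $(1,\infty)$ and, by left-continuity, $g_k=ch_k+d_k$ on $(0,1]$. In particular $d_k=g_k(1)\ge0$. At a point with $p_j>1$ and $\oplus h(\bp)=1$ we obtain
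\[
1\le\oplus g(\bp)\le c+\sum_{k\ne j}d_k=1-d_j.
\]
So all $d_j$ vanish and $g=h$. Lemma \ref{lem:cover}(b) gives admissibility.

(b) For small $\tau>0$, the functions $\phi_k(x):=x+\tau(\psi_k(x)-\psi_k(0))$ are increasing and $\kappa:=1-\tau\sum_k\psi_k(0)$ is positive. Then $g_k:=(\phi_k\circ h_k)/\kappa$ is a score of cost at most $1$. We have $\oplus\phi\ge\kappa$ when $|\bx|=1$, and by monotonicity when $|\bx|\ge1$. So $g$ covers $A_h$. Take $\bx$ with $|\bx|=1$ and $\oplus\psi(\bx)>0$. For $\lambda<1$ close to $1$ we have $\oplus\phi(\lambda\bx)>\kappa$, and by continuity $\lambda x_k=h_k(p_k)$ for some $\bp$. This $\bp$ lies in $A_g\setminus A_h$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:unif}}\label{app:unif}

We use a coupling modelled on the disc solution of the Colonel Blotto game \citep{GW}. Assume $2\max_kl_k<\sum_kl_k$, so that $n\ge3$, and fix $i\ne j$. There are vectors $v_k$ in a plane of $\R^3$, of lengths $l_k/2$ and with sum zero, such that $v_i$ and $v_j$ are linearly independent. Indeed, twice the length of $\sum_{k\ne i,j}v_k$ can be any number between $(2\max_{k\ne i,j}l_k-\sum_{k\ne i,j}l_k)_+$ and $\sum_{k\ne i,j}l_k$. By the assumption, this range meets the open interval $(|l_i-l_j|,l_i+l_j)$.

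Let $V$ be uniform on the unit sphere, and let $X_k$ be the midpoint of $D_k$ plus $\langle V,v_k\rangle$. By Archimedes' theorem $X_k$ is uniform on $D_k$, and $\sum_kX_k$ is constant. The pair $(X_i,X_j)$ has a positive density on the interior $\mathcal E$ of an ellipse, whose projections are $D_i$ and $D_j$. Given a potential $\psi$, put
\[
\chi(t):=\E\Bigl[\,\sum_{k\ne i,j}\psi_k(X_k)\Bigm|X_i+X_j=t\Bigr].
\]
The function $\psi_i(x)+\psi_j(y)+\chi(x+y)$ is nonnegative a.e.\ on $\mathcal E$, and its expectation at $(X_i,X_j)$ is nonpositive. So it vanishes a.e.\ on $\mathcal E$. Applying $\partial_x-\partial_y$ in the sense of distributions gives $\psi_i'(x)=\psi_j'(y)$ on $\mathcal E$. This distribution has zero gradient on a connected open set, so it is constant. Thus $\psi_i$ and $\psi_j$ are a.e.\ affine on $D_i$ and $D_j$, with the same slope. As $i$ and $j$ were arbitrary and joint mixability gives $\sum_k\E\psi_k(X_k)=0$, rigidity follows. \qed

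\subsection{Proof of Lemma \ref{lem:buffer}}\label{app:buffer}

The measure $\mu$ dominates a positive multiple of the Lebesgue measure on some Borel set $E$ of positive measure. The convolution $\id_E*\id_E$ is continuous and not identically zero. So there are $e\ne1$ and $\rho>0$ such that the measure of $E\cap(2y-E)$ is bounded away from zero for $|y-e|\le\rho$. If $Y$ is uniform on this set, then the pair $(Y,2y-Y)$ has average $y$, and its marginals are at most $C_0\mu$, with $C_0$ independent of $y$.

Choose a point $v$ in the support of $\mu$ such that $1$ lies strictly between $e$ and $v$. By moving $e$ slightly and decreasing $\rho$, we may assume $1=\tau e+(1-\tau)v$ with $\tau\in(0,1)$ rational. Let $V$ have the distribution $\mu$ conditioned on $\{|x-v|\le\tau\rho/2\}$. Take an integer $M\ge4a/(\tau\rho)$ such that $\tau M$ is an even integer. Our vector consists of $(1-\tau)M$ entries equal to $V$ and, given $V$, of $\tau M/2$ pairs with average
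\[
y:=e+\frac s{\tau M}-\frac{1-\tau}\tau(V-v)\in[e-\rho,e+\rho].
\]
Its sum is $M+s$, and its marginals are bounded by a multiple of $\mu$ that does not depend on $s$. \qed

\subsection{Proof of Proposition \ref{pr:hard}}\label{app:hard}

We reduce from the NP-complete subset sum problem: given positive integers $c_1,\dots,c_n$ and $\sigma$, do some of the $c_i$ sum to $\sigma$? Let $B$ be the least power of $2$ exceeding all these numbers, and $W:=6B$. Using binary expansions, construct a set $\mathcal C\subseteq\{1,\dots,B\}$ of polynomial size that contains $1$, $B$ and the $c_i$, and in which every element other than $1$ is a sum of two (possibly equal) elements. Let the list $w_1,\dots,w_{K-1}$ consist of $c_1,\dots,c_n$ and of three copies of $2B+x$ for each $x\in\mathcal C\cup(-\mathcal C)\cup\{0\}$. Put $w_K:=W-\sigma$, and write $w(S):=\sum_{k\in S}w_k$.

Let $\mathcal L$ be the family of subsets $S$ of $\{1,\dots,K-1\}$ with at most four elements and $w(S)=W$. The linear system $y(S)=1$, $S\in\mathcal L$, has only the solution $y_k=w_k/W$. Indeed, the sets with weights $(2B+x,2B-x,2B)$ show that all copies of $2B+x$ receive a common value $1/3+\xi(x)$, with $\xi$ odd. The sets $(2B+x,2B+x',2B-x-x')$ give $\xi(x)=x\xi(1)$, and $(3B,3B)$ gives $\xi(1)=1/W$. The sets $(c_i,2B-c_i,2B,2B)$ determine the remaining values. In particular, the vectors $\id_S$, $S\in\mathcal L$, span $\R^{K-1}$.

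Let $N$ be the number of sets in $\mathcal L$, and define
\[
\delta:=\frac1{4N\,K!},\qquad\pi:=\frac{1-\delta w_K/W}N,\qquad\bt:=\pi\sum_{S\in\mathcal L}\id_S+\delta\id_{\{K\}},\qquad h_k:=\frac{w_k}W\id_{(0,t_k]}.
\]
Then $h$ is a weighted calibrator, computable in polynomial time.

Suppose that no subset of the $c_i$ sums to $\sigma$. All other weights exceed $\sigma$, so no set containing $K$ has weight exactly $W$. Decreasing $w_K$ by $1$ leaves $A_h$ unchanged and lowers the cost. Hence $F_h$ is inadmissible.

Suppose instead that $w(S_0)=\sigma$ for some $S_0\subseteq\{1,\dots,n\}$. By Cramer's rule, $\id_{S_0}$ is a linear combination of the $\id_S$, $S\in\mathcal L$, with coefficients at most $K!$ in absolute value. Therefore
\[
\bt=\sum_{S\in\mathcal L}\pi_S\id_S+\delta\id_{S_0\cup\{K\}}\quad\text{with all }\pi_S>0.
\]
Taking the inner product with $\mathbf w/W$ gives $\sum_S\pi_S+\delta=1$. Let $g$ cover $A_h$ with $\|g\|\le1$, and put $y_k:=g_k(t_k)$. Then $y(S)\ge1$ whenever $w(S)=W$, so $1\ge\|g\|\ge\sum_kt_ky_k\ge1$. Equality forces $y_k=w_k/W$ for all $k$, and then $g=h$. Hence $F_h$ is admissible. \qed

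\end{document}
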